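\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\al}{\bm{\alpha}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\SCT}{SCT}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Counting symmetric contingency tables]{Counting symmetric contingency tables
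up to a simply exponential factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of \emph{symmetric $n\times n$ contingency tables} up to a
factor $C^n$, for all marginals and all cell bounds, where $C$ is an absolute
constant. Equivalently, we count the subgraphs and multigraphs with given degrees in
an arbitrary, not necessarily bipartite, graph. This settles a problem raised by
Br\"and\'en, Leake and Pak. The estimate is computable in deterministic polynomial
time, and holds for all \emph{generalized matching} problems. The proof rests on a
new exact log-concavity theorem for degree sequences of a fixed parity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{symmetric contingency table} is a symmetric nonnegative integer matrix with
zero diagonal and prescribed row sums. It is the adjacency matrix of a multigraph
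with prescribed degrees. With upper bounds on the cells, these tables include
graphs with a given degree sequence, factors and perfect matchings of an arbitrary
graph, and ordinary contingency tables. See~\cite{BH13,Wor} for their enumeration.

For ordinary tables, which form the bipartite case, there are estimates valid for
all marginals. Barvinok~\cite{Bar09}, Gurvits~\cite{Gur15}, and Br\"and\'en, Leake
and Pak~\cite{BLP} bounded the number of tables from below by the \emph{capacity}
of a generating function. The last of these papers asks whether the method can be
extended or modified to cover symmetric tables~\cite[$\S$11.1]{BLP}. The obstacle
is parity. Two disjoint triangles have no perfect matching, yet the corresponding
capacity is positive. In the same example the number of tables is not log-concave
in the marginals, while log-concavity is what drives the capacity method.

In this paper we overcome this obstacle, with an error that depends neither on the
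marginals nor on the number of cells. Here is the result for symmetric tables.

\smallskip

Let $\al\in\N^n$, and let $K=(k_{ij})$ be a symmetric matrix with entries in
$\N\cup\{\infty\}$ and zero diagonal. Denote by $\SCT_K(\al)$ the number of
symmetric tables $(x_{ij})$ with row sums $\al$ and $0\le x_{ij}\le k_{ij}$. Let
$g_k(z)$ be the largest entropy of a distribution on $\{0,1,\dots,k\}$ with
mean~$z$.

\begin{theorem}[see Theorem~\ref{t:main}]\label{t:intro}
There is an absolute constant $C$ such that, whenever $\SCT_K(\al)>0$,
\[
C^{n}\,\frac{e^{H}}{\sqrt{\det M}}\ \ge\ \SCT_K(\al)\ \ge\
C^{-n}\,\frac{e^{H}}{\sqrt{\det M}}\,.
\]
Here $H$ is the maximum of $\sum_{i<j}g_{k_{ij}}(z_{ij})$ over the convex hull of
the tables, $(z_{ij})$ is the maximizer, and
\[
M_{ij}=d_{ij}(1+d_{ij})\ \ (i\ne j),\qquad M_{ii}=1+\sum_{j\ne i}M_{ij}\,,\qquad
d_{ij}=\min\{z_{ij},\,k_{ij}-z_{ij}\}.
\]
\end{theorem}

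The maximum must be taken over the convex hull of the \emph{integer} tables, that
is, subject to Edmonds's odd set inequalities. The theorem says that, up to a
factor~$C^n$, these inequalities account for every effect of parity.

The theorem has three kinds of consequences. It gives non-bipartite versions of the
lower bounds of~\cite{BLP} and~\cite{Gur15} (Corollary~\ref{c:product}). It gives a
deterministic polynomial time $C^n$-approximation for inputs written in binary
(Corollary~\ref{c:alg}). And it gives explicit formulas: for instance, all
$\Delta$-regular $\Delta$-edge-connected graphs on $n$ vertices have the same
number of factors of each degree, up to~$C^n$ (Theorem~\ref{t:uniform}).

\medskip

\noindent{\bf Paper structure.}
Section~\ref{sec:main} contains the statements and a comparison with earlier work.
The next three sections develop the tools. In Section~\ref{sec:lc} we show that
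log-concavity does hold within each parity class of marginals. In
Section~\ref{sec:cap} we use it to pass from tables with marginals of the right
parity to tables with the right marginals. In Section~\ref{sec:join} we show that
prescribing the parities costs little entropy. These are combined in
Section~\ref{sec:proofs}. Section~\ref{sec:uniform} treats uniform marginals, and
Section~\ref{sec:finrem} has final remarks.

\section{Main results and prior work}\label{sec:main}

Throughout, $C$ and $c$ denote positive absolute constants, which may change from
line to line. The constants implied in $O(\cdot)$ are also absolute. Logarithms are
natural, $\Ent$ is the Shannon entropy, and $h(p)=-p\log p-(1-p)\log(1-p)$.

\subsection{Definitions}
An integer matrix $A$ with $n$ rows and columns $a_e$, $e\in E$, is
\emph{bidirected} if $\|a_e\|_1\le2$ for all~$e$. We call the rows \emph{vertices}
and the columns \emph{edges}. Fix $\al\in\Z^n$, cell bounds
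$k_e\in\N\cup\{\infty\}$ and weights $w_e>0$, and let
\[
\cS:=\{x\in\Z^E:\ Ax=\al,\ 0\le x\le k\},\qquad \cP:=\conv(\cS),\qquad
Z:=\sum_{x\in\cS}w^x,
\]
where $w^x=\prod_e w_e^{x_e}$. The elements of $\cS$ are the \emph{generalized
matchings} of Edmonds and Johnson~\cite{EJ70}. We assume that $\cS$ is finite.
For $z\in\cP$, put
\[
f(z):=\sum_e\bigl(g_{k_e}(z_e)+z_e\log w_e\bigr),\qquad
M(z):=I+\sum_e v_e\,a_ea_e^T,
\]
where $d_e:=\min\{z_e,k_e-z_e\}$ and $v_e:=d_e(1+d_e)$. The function $f$ is
strictly concave. Its maximizer $z^*$ on $\cP$ is the \emph{typical point}.

\subsection{Main theorem}

\begin{theorem}[Main theorem]\label{t:main}
Let $A$ be bidirected and $\cS\neq\varnothing$. Then $Z\le e^{f(z^*)}$, and for
every $z\in\cP$ we have
\[
C^n\,\frac{e^{f(z^*)}}{\sqrt{\det M(z^*)}}\ \ge\ Z\ \ge\
C^{-n}\,\frac{e^{f(z)}}{\sqrt{\det M(z)}}\,.
\]
\end{theorem}

\begin{corollary}\label{c:alg}
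Given $A,\al,k$ and rational $w$, all in binary, one can compute in deterministic
polynomial time a number $\widehat Z$ with $C^{-n}Z\le\widehat Z\le C^nZ$.
\end{corollary}

\subsection{Two special cases}
First, let the columns be $\bm e_i+\bm e_j$, $i<j$, and let $w=1$. Then
$Z=\SCT_K(\al)$ and we obtain Theorem~\ref{t:intro}. Bounding the determinant by
its diagonal gives the following.

\begin{corollary}\label{c:product}
In the notation of Theorem~\ref{t:intro},
\[
e^H\ \ge\ \SCT_K(\al)\ \ge\ C^{-n}\,e^H\prod_{i=1}^n\frac1{1+\alpha_i}\,.
\]
If all $k_{ij}\in\{0,1\}$, then $1+\alpha_i$ can be replaced by
$\sqrt{1+\alpha_i}$.
\end{corollary}

Second, let the columns be the positive roots of type $B_n$, $C_n$ or $D_n$, and
let $k=\infty$, $w=1$. These matrices are bidirected, and in general they are not
unimodular. Theorem~\ref{t:main} thus determines every value of the corresponding
\emph{Kostant partition function} up to a factor~$C^n$.

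\subsection{Log-concavity}\label{ss:main-lc}
We call $\varphi:\Z\to\R_{\ge0}$ \emph{log-concave} if its support is an interval
and $\varphi(j)^2\ge\varphi(j-1)\varphi(j+1)$ for all~$j$. Given finitely supported
log-concave weights $\varphi_e$, define
\begin{equation}\label{eq:F}
F(b):=\sum_{x\in\Z^E:\ Ax=b}\ \prod_e\varphi_e(x_e),\qquad b\in\Z^n.
\end{equation}

\begin{theorem}\label{t:lc}
Let $A$ be bidirected. For all $b,\delta\in\Z^n$, the sequence
$j\mapsto F(b+2j\delta)$ is log-concave. In particular,
$F(b)^2\ge F(b-2\delta)\,F(b+2\delta)$.
\end{theorem}

The factor $2$ cannot be dropped: for two disjoint triangles,
$F(\bm 1)=0$ while $F(\bm 0)F(2\cdot\bm 1)>0$.

\subsection{Bipartite bounds}
For ordinary $m\times n$ tables, $e^H$ equals the capacity used
in~\cite{Bar09,BLP}. Barvinok~\cite{Bar09} proved that it approximates the number
of tables within $N^{O(m+n)}$, where $N$ is the sum of the entries. In~\cite{BLP}
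the ratio was reduced to a product of factors $e(\alpha_i+1)$ over the marginals,
and arbitrary cell bounds were allowed. For binary tables, Gurvits~\cite{Gur15}
obtained the square root of this product, up to a simply exponential factor.
Corollary~\ref{c:product} gives both bounds for all graphs, with unspecified
constants. Shapiro~\cite{Sha} improved the upper bound by a product over a spanning
tree.

Leake and Mohammadi Yekta~\cite{LM} recently proved log-concavity along lines for
unimodular matrices, and deduced capacity bounds for totally unimodular ones. Their
proof extends a doubling argument of Csikv\'ari and Imolay~\cite{CI}, which we also
use. For cell-bounded bipartite tables there is now a randomized approximation
scheme~\cite{O1}. None of these results covers graphs with odd cycles.

The expression $e^H/\sqrt{\det M}$ is a variant of the maximum entropy Gaussian
formula of Barvinok and Hartigan~\cite{BH10}. They found the asymptotic number of
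graphs with \emph{tame} degree sequences~\cite{BH13}, when the ambient graph is
complete and the odd set inequalities play no role. For volumes of polytopes, a
simply exponential estimate was given by Barvinok and Rudelson~\cite{BR}.

\subsection{Perfect matchings}
When $\al=\bm1$ we have $1\le\det M\le C^n$. Theorem~\ref{t:main} then says that
maximizing entropy over the perfect matching polytope counts perfect matchings
within~$C^n$. This case was conjectured by Anari, Oveis Gharan and
Vinzant~\cite{AOV}, and proved with explicit constants in the recent
preprint~\cite{O3}. It is the closest earlier result in the non-bipartite setting.
We use no theorem from~\cite{O3}, but Section~\ref{sec:join} adapts its central
idea, a minimum principle combined with a bound on the dimensions of faces.

Our theorem does not follow from this case by the usual gadgets, since their size
grows with the number of cells and with the marginals. For $0$--$1$ cell bounds,
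these gadgets and~\cite{O2} do give a randomized approximation scheme, but no
estimate of the count.

\section{Log-concavity in parity classes}\label{sec:lc}

Call a nonzero vector \emph{short} if it has at most two nonzero entries, each
equal to $\pm1$. In this section $A$ is bidirected, $\delta\in\Z^n$, $t\ge3$ is an
integer, and we assume:
\begin{equation}\label{eq:hyp}
\text{$t$ is even, \ or \ $\delta$ is short.}
\end{equation}

\begin{theorem}\label{t:exchange}
Under \eqref{eq:hyp}, for every $b\in\Z^n$ we have
\[
F(b)\,F(b+t\delta)\ \le\ F(b+2\delta)\,F\bigl(b+(t-2)\delta\bigr).
\]
\end{theorem}

The case of even $t$ gives Theorem~\ref{t:lc}, including the absence of internal
zeros. We first prove an existence statement, a version of Petersen's $2$-factor
theorem, and then upgrade it to an inequality between counts.

\begin{lemma}\label{l:exist}
Assume \eqref{eq:hyp}. If $D\in\Z^E$ and $AD=t\delta$, then there is $D'\in\Z^E$
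with $AD'=2\delta$, such that each $D'_e$ lies between $0$ and $D_e$.
\end{lemma}

\begin{proof}
Take $|D_e|$ copies of the column $\operatorname{sign}(D_e)\,a_e$. Write each copy
as a sum of at most two \emph{half-edges} $\pm\bm e_i$, without cancellation. At
each vertex $i$, pair positive with negative half-edges as long as possible. This
leaves $t|\delta_i|$ unpaired half-edges, all with the sign of~$\delta_i$.

The pairing links the copies into cycles and paths, and the sum of the columns on a
path is the sum of its unpaired half-edges. View the paths as the edges of a
multigraph $\Lambda$ on $[n]\cup\{*\}$, where an end with no half-edge is attached
to~$*$. Vertex $i$ has degree $t|\delta_i|$ in~$\Lambda$. It suffices to find a
subgraph with degree $2|\delta_i|$ at every $i\in[n]$.

If $t$ is even, all degrees of $\Lambda$ are even. Choose an Eulerian orientation.
Giving each edge the weight $2/t$ makes the in-degree and the out-degree of $i$
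equal to $|\delta_i|$. These constraints form a bipartite incidence system, so they
also have a $0$--$1$ solution.

If $\delta$ is short, at most two vertices of $[n]$ are not isolated. If two edges
join them, take these edges. Otherwise each of them has at least $t-1\ge2$
half-edges in loops or in edges to~$*$. At each, take one loop or two edges
to~$*$.
\end{proof}

For $u\in\N^E$, let $N_u(d)$ be the number of integer vectors $0\le y\le u$ with
$A(2y-u)=d$.

\begin{lemma}\label{l:box}
Under \eqref{eq:hyp}, we have $N_u(t\delta)\le N_u\bigl((t-4)\delta\bigr)$ for
all~$u$.
\end{lemma}

\begin{proof}
Let $p:=N_u(t\delta)$ and $p':=N_u((t-4)\delta)$. If $y$ is counted by $p$, apply
Lemma~\ref{l:exist} to $D=2y-u$. Since $|D_e-2D'_e|\le|D_e|\le u_e$, the vector
$y-D'$ is counted by~$p'$. Thus $p\ge1$ implies $p'\ge1$.

We now use the doubling identity of~\cite{CI,LM}. Encode a pair $0\le y,y'\le u$ by
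$r=|y-y'|$, $s=\min(y,y')$ and $q=y-s$, coordinatewise. Then $0\le s\le u-r$ and
$q_e\in\{0,r_e\}$. Both $y$ and $y'$ are counted by $N_u(d)$ if and only if
$A(2q-r)=0$ and $s$ is counted by $N_{u-r}(d)$. Let $\kappa(r)$ be the number of
such~$q$, so $\kappa(0)=1$. Then
\[
N_u(d)^2-N_u(d)=\sum_{0\le r\le u,\ r\ne0}\kappa(r)\,N_{u-r}(d).
\]
Induction on $\|u\|_1$ gives $p^2-p\le p'^2-p'$. Since $x^2-x$ is increasing on
$[1,\infty)$, we conclude that $p\le p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exchange}]
Expand both sides as sums over pairs $(x,x')$, and fix $\sigma=x+x'$, so that
$A\sigma=2b+t\delta$. The left side takes the pairs with $A(x-x')=t\delta$, and the
right side those with $A(x-x')=(t-4)\delta$. The function
$j\mapsto\varphi_e(j)\varphi_e(\sigma_e-j)$ is log-concave and symmetric about
$\sigma_e/2$. Hence it is a nonnegative combination of indicators of intervals
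$[l_e,\sigma_e-l_e]$. For a fixed choice of $l$, put $y=x-l$ and $u=\sigma-2l$. Then
$x-x'=2y-u$, and Lemma~\ref{l:box} applies.
\end{proof}

\section{Capacity bounds on coefficients}\label{sec:cap}

\subsection{Localization}
For a finitely supported $G:\Z^n\to\R_{\ge0}$ and $\mu\in\R^n$, the \emph{capacity}
is
\[
\cpc_\mu(G):=\inf_{\theta\in\R^n}\ \sum_yG(y)\,e^{\langle\theta,\,y-\mu\rangle}.
\]
By convex duality,
\begin{equation}\label{eq:dual}
\log\cpc_\mu(G)=\max\bigl\{\Ent(Y)+\E\log G(Y):\ \E Y=\mu\bigr\},
\end{equation}
where $Y$ ranges over random points of the support of $G$, and
$\max\varnothing=-\infty$.

\begin{definition}
Let $r\in\{1,2\}$. A nonnegative sequence $(p_t)$ is \emph{$r$-concave} if
$p_sp_t\le p_{s+r}\,p_{t-r}$ whenever $t-s>r$. The function $G$ is \emph{$r$-concave
in each variable} if for every $j$ and all log-concave $\psi_i$, $i\ne j$, the
sequence
\begin{equation}\label{eq:marg}
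p_t=\sum_{y:\ y_j=t}G(y)\prod_{i\ne j}\psi_i(y_i)
\end{equation}
is $r$-concave.
\end{definition}

\begin{lemma}\label{l:1d}
Let $(p_t)$ be finitely supported and $r$-concave, $\mu\in\R$ and $\sigma>0$. Then
\[
\max_{|t-\mu|<r}p_t\ \ge\ \frac1{2\sigma+2}\ \inf_{\theta\in\R}\ \sum_tp_t\,
e^{\theta(t-\mu)-|t-\mu|/\sigma}.
\]
\end{lemma}

\begin{proof}
If $\mu$ is outside the convex hull of the support, the infimum is zero. Otherwise,
among the distributions with mean $\mu$ that maximize $\E\log p_Y$, choose one with
the least variance. Suppose it charges $s$ and $t$ with $t-s>r$. Moving small equal
masses to $s+r$ and $t-r$ keeps the mean, does not decrease $\E\log p_Y$, and
decreases the variance, a contradiction.

So this distribution has support of diameter at most $r$, and hence lives on
$|t-\mu|<r$. Therefore $\E\log p_Y\le\log p^*$, where $p^*$ is the maximum in the
statement. By linear programming duality, there is $\theta$ with
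$p_te^{\theta(t-\mu)}\le p^*$ for all~$t$. Finally,
$\sum_te^{-|t-\mu|/\sigma}\le2/(1-e^{-1/\sigma})\le2\sigma+2$.
\end{proof}

The next step is the variable-by-variable induction of Gurvits~\cite{Gur08}, in the
log-concave form of~\cite{BLP,LM}.

\begin{proposition}\label{p:local}
Let $G$ be $r$-concave in each variable, let $Y$ be a random point of its support
with mean $\mu$, and let $\sigma_1,\dots,\sigma_n>0$. Then
\[
\log\cpc_\mu\bigl(G\cdot\bm1_{\|y-\mu\|_\infty<r}\bigr)\ \ge\
\Ent(Y)+\E\log G(Y)-\sum_{j=1}^n\Bigl[\frac{\E|Y_j-\mu_j|}{\sigma_j}
+\log(2\sigma_j+2)\Bigr].
\]
\end{proposition}

\begin{proof}
Start with $G(y)\prod_je^{-|y_j-\mu_j|/\sigma_j}$, and bound its capacity from
below using $Y$ in~\eqref{eq:dual}. Then replace the factors
$e^{-|y_j-\mu_j|/\sigma_j}$ by $\bm1_{|y_j-\mu_j|<r}$, one at a time. Both kinds of
factors are log-concave, and multiplying by an exponential preserves log-concavity
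and $r$-concavity. So for each fixed $\theta$ we can apply Lemma~\ref{l:1d} to the
sequence~\eqref{eq:marg}. It shows that the $j$-th replacement leaves at least a
fraction $1/(2\sigma_j+2)$ of the capacity.
\end{proof}

\subsection{A short basis}
The determinant in Theorem~\ref{t:main} comes from the following lemma.

\begin{lemma}\label{l:basis}
Let $M=\sum_e c_eb_eb_e^T$ be a positive definite $n\times n$ matrix, where
$c_e>0$ and the $b_e$ are short. Then $\Z^n$ has a basis of short vectors
$u_1,\dots,u_n$ whose dual basis $\ell_1,\dots,\ell_n$ satisfies
\[
\prod_{j=1}^n\ell_j^TM\ell_j\ \le\ 2^n\det M.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. Write $e\ni i$ if $b_e$ has a nonzero $i$-th entry. Since
$\sum_ec_e\,b_e^TM^{-1}b_e=n$, there is a vertex $i$ with
$\sum_{e\ni i}c_e\,b_e^TM^{-1}b_e\le2$. Since $\sum_{e\ni i}c_e=M_{ii}$, some
$b=\pm b_e$ with $i$-th entry $1$ satisfies $M_{ii}\cdot b^TM^{-1}b\le2$.

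Define $\Pi:\Z^n\to\Z^{[n]\setminus i}$ by $\Pi y=y-y_ib$. It maps short vectors to
multiples of short vectors, so the induction hypothesis applies to
$M'=\Pi M\Pi^T$. The change of coordinates $y\mapsto(y_i,\Pi y)$ is unimodular, and
Cramer's rule gives $\det M'=(b^TM^{-1}b)\det M$. Let $u'_j,\ell'_j$ be the bases
for~$M'$. Then $b,u'_1,\dots,u'_{n-1}$ is a basis of $\Z^n$, with dual basis
$\bm e_i,\Pi^T\ell'_1,\dots,\Pi^T\ell'_{n-1}$. The product in question is at most
$M_{ii}\cdot2^{n-1}\det M'\le2^n\det M$.
\end{proof}

\subsection{Two applications}
For a finitely supported random vector $X$ in $\Z^E$, write
\[
\Phi(X):=\Ent(X)+\E\log w^X .
\]
The first application brings the marginals close to their mean. The second makes
them exact, provided that they have the right parity.

\begin{proposition}\label{p:near}
Let $A$ be bidirected. Let $X$ have independent coordinates, with $X_e$ in a finite
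integer interval $I_e$ and $\Var X_e\le v_e$. Put $M=I+\sum_ev_ea_ea_e^T$. Then
there is a random $X'\in\prod_eI_e$ such that
\[
\E AX'=\E AX,\qquad\|AX'-\E AX\|_1\le4n,\qquad
\Phi(X')\ge\Phi(X)-\tfrac12\log\det M-3n.
\]
\end{proposition}

\begin{proof}
Take $u_j,\ell_j$ from Lemma~\ref{l:basis}, and put
$\sigma_j=(\ell_j^TM\ell_j)^{1/2}\ge1$. Define $F$ by~\eqref{eq:F} with
$\varphi_e(x)=w_e^x$ on $I_e$, and let $G(y)=F(\sum_jy_ju_j)$.

The sequence~\eqref{eq:marg} equals $\widetilde F(tu_j)$. Here $\widetilde F$ is
defined by~\eqref{eq:F} after adding to $A$ the columns $-u_i$, $i\ne j$, with the
weights $\psi_i$ restricted to a large interval. The enlarged matrix is bidirected,
and $u_j$ is short. By Theorem~\ref{t:exchange}, $G$ is $2$-concave in each
variable.

Let $Y_j=\langle\ell_j,AX\rangle$ and $\mu=\E Y$. Then
$\E|Y_j-\mu_j|\le\sigma_j$. Conditioning on $Y$ shows that
$\Ent(Y)+\E\log G(Y)\ge\Phi(X)$. By Proposition~\ref{p:local} and~\eqref{eq:dual},
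there is $Y'$ with mean $\mu$ and $\|Y'-\mu\|_\infty<2$, such that
\[
\Ent(Y')+\E\log G(Y')\ \ge\ \Phi(X)-n-\sum_j\log(4\sigma_j)\ \ge\
\Phi(X)-\tfrac12\log\det M-3n.
\]
Given $Y'$, choose $X'\in\prod I_e$ with $AX'=\sum_jY'_ju_j$, with probability
proportional to~$w^{X'}$. Then $\Phi(X')$ equals the left side above. The other two
claims follow from $\E Y'=\mu$ and $\|u_j\|_1\le2$.
\end{proof}

\begin{proposition}\label{p:exact}
Let $A$ be bidirected and $k$ finite. Let $X$ be a random integer vector with
$0\le X\le k$ and $AX\equiv\al\pmod2$, such that $\E AX=\al$. Then
\[
\log Z\ \ge\ \Phi(X)-\tfrac12\,\E\|AX-\al\|_1-n\log4.
\]
\end{proposition}

\begin{proof}
Take $\varphi_e(x)=w_e^x$ on $[0,k_e]$, and $G(y)=F(\al+2y)$. The
sequence~\eqref{eq:marg} now equals $\widetilde F(\al+2t\bm e_j)$, where the added
columns are $-2\bm e_i$, $i\ne j$. The enlarged matrix is again bidirected, so $G$
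is $1$-concave in each variable by Theorem~\ref{t:lc}. Apply
Proposition~\ref{p:local} to $Y=(AX-\al)/2$, with $\mu=0$ and all $\sigma_j=1$. The
capacity on the left is $G(0)=Z$.
\end{proof}

\section{Entropy of $T$-joins}\label{sec:join}

Let $\Gamma$ be a loopless multigraph with $N$ vertices, and let $T$ be a set of
vertices. A \emph{$T$-join} is a set of edges whose vertices of odd degree are
exactly~$T$. Let $\cQ(\Gamma,T)$ be the convex hull of the $T$-joins, and let
$\delta(S)$ be the set of edges leaving~$S$. We use two theorems of Edmonds and
Johnson~\cite{EJ73}, see~\cite[$\S$29.2]{Sch}.

\begin{enumerate}
\item[(EJ1)] $\cQ(\Gamma,T)$ consists of all $\xi$ with $0\le\xi\le1$ such that
\begin{equation}\label{eq:join}
\sum_{e\in\delta(S)\setminus B}\xi_e+\sum_{e\in B}(1-\xi_e)\ge1\qquad
\text{whenever $B\subseteq\delta(S)$ and $|S\cap T|+|B|$ is odd.}
\end{equation}
\item[(EJ2)] The polyhedron of all vectors that dominate a point of
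$\cQ(\Gamma,T)$ is given by $\xi\ge0$ and $\sum_{e\in\delta(S)}\xi_e\ge1$ for all
$S$ with $|S\cap T|$ odd.
\end{enumerate}

\begin{theorem}\label{t:join}
For every $\xi\in\cQ(\Gamma,T)$ there is a random $T$-join $J$ with
$\Pr[e\in J]=\xi_e$ for all $e$, such that
\[
\Ent(J)\ \ge\ \sum_eh(\xi_e)-10N-20\,\|\xi\|_1.
\]
\end{theorem}

\begin{lemma}\label{l:face}
Let $\cF$ be a face of $\cQ(\Gamma,T)$. Let $U$ be the set of edges whose
coordinates are not constant on $\cF$, and let $N'$ be the number of vertices
incident to~$U$. Then $\dim\cF\ge|U|-3N'$.
\end{lemma}

\begin{proof}
Delete the edges outside $U$ and the isolated vertices, changing $T$ accordingly.
The face $\cF$ is spanned by the $T$-joins that minimize some linear cost. Taking
the symmetric difference with the set of edges of negative cost, and changing $T$
again, we may assume that the costs are nonnegative. Let $U_0$ and $U_+$ be the
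sets of edges of zero and of positive cost.

Fix an optimal join. We may add to it, modulo $2$, any element of the cycle space
of~$U_0$. These elements take arbitrary values outside a spanning forest of~$U_0$.
So the projection of $\cF$ to $\R^{U_+}$ has a fiber of dimension at least
$|U_0|-N'$.

Now contract the components of $U_0$, and let $T'$ be the image of $T$ modulo~$2$.
Every $T'$-join of the contracted graph extends to a $T$-join of the same cost.
Hence the projection of $\cF$ is the optimal face of the polyhedron in (EJ2)
for~$T'$. A point in the relative interior of this face has all coordinates
positive. Thus the dimension of the face is $|U_+|$ minus the rank of the odd cuts
that are tight at this point.

Represent each cut by its side that avoids a fixed vertex. If two tight odd sets
$S,S'$ cross, then either $S\cap S'$ and $S\cup S'$ are both odd, or
$S\setminus S'$ and $S'\setminus S$ are. Since all coordinates are positive, these
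two sets are tight, and the indicator vectors of their cuts have the same sum as
those of $\delta(S)$ and $\delta(S')$. By the standard uncrossing argument (see
e.g.~\cite{Jain}), a laminar family of tight sets spans all tight cuts. Such a
family has at most $2N'$ members. Adding the dimensions of the fiber and of the
projection proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:join}]
Let $\Theta(\xi)$ be the largest entropy of a random $T$-join with
marginals~$\xi$. This function is concave on a polytope, hence lower
semicontinuous. Let $g(D)=(1+D)\log(1+D)-D\log D$, and define
\[
D_i(\xi):=\sum_{e\ni i}\xi_e(1-\xi_e),\qquad
\Psi(\xi):=\sum_eh(\xi_e)-10\sum_ig\bigl(D_i(\xi)\bigr).
\]
Since $g(D)\le1+D$ and $\sum_iD_i\le2\|\xi\|_1$, it suffices to prove
$\Theta\ge\Psi$. Both functions vanish at the vertices of $\cQ(\Gamma,T)$. We show
that $\Theta-\Psi$ cannot attain its minimum anywhere else.

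Suppose the minimum is attained at a point $\xi$ in the relative interior of a face
$\cF$ of positive dimension. Let $U$ and $N'\ge1$ be as in Lemma~\ref{l:face}. On
the relative interior of $\cF$, the maximum entropy distributions form an
exponential family on the vertices of~$\cF$. Let $J$ be the member with mean $\xi$,
and let $\Sigma$ be its covariance matrix. The range of $\Sigma$ is the tangent
space of~$\cF$, and on this space $\nabla^2\Theta=-\Sigma^{-1}$. The second order
condition at the minimum gives
\[
-\dim\cF=\tr(\Sigma\,\nabla^2\Theta)\ \ge\ \tr(\Sigma\,\nabla^2\Psi)
=-|U|+10\sum_i\tau_i\,.
\]
Here $i$ runs over the $N'$ vertices incident to $U$, we used
$\Sigma_{ee}=\xi_e(1-\xi_e)$, and
\[
\tau_i=2D_i\log\Bigl(1+\frac1{D_i}\Bigr)+
\frac{\Var\bigl(\sum_{e\ni i}(1-2\xi_e)\bm1_{e\in J}\bigr)}{D_i(1+D_i)}\,.
\]

We claim that $\tau_i\ge1/3$. If $D_i\ge1/8$, the first term is at least
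$\frac14\log9>1/3$. Suppose $D_i<1/8$, and let $\eta_e=\min\{\xi_e,1-\xi_e\}$. Then
$1-2\eta_e>0.7$ for all $e\ni i$. Up to an additive constant, the random variable in
the second term is $W=\sum_{e\ni i}(1-2\eta_e)B_e$, where $B_e$ indicates that
$\bm1_{e\in J}$ takes its less likely value. We have $0.7D_i\le\E W\le D_i$, and $W$
is either zero or at least $0.7$. Hence
$\Var W\ge(0.7-\E W)\,\E W\ge0.4D_i$, and the second term exceeds $1/3$.

Therefore $|U|-\dim\cF\ge10N'/3$, which contradicts Lemma~\ref{l:face}.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

The statements of Theorem~\ref{t:main} are invariant under the reflection
$x_e\mapsto k_e-x_e$ of a cell with finite bound. So, when a point $z\in\cP$ is
fixed, we may assume that $z_e\le k_e/2$, that is, $d_e=z_e$ for all~$e$.

\subsection{One cell}
Let $0\le d\le k/2$, and let $\nu=\nu_{k,d}$ be the distribution on $\{0,\dots,k\}$
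with mean $d$ and entropy~$g_k(d)$. It has the form $\nu(j)=p\,q^j$ with $q\le1$.
Let $\widehat\nu(\theta)=\sum_j\nu(j)e^{2\pi ij\theta}$, and let $\|\theta\|$ be the
distance from $\theta$ to~$\Z$.

\begin{lemma}\label{l:cell}
Put $v=d(1+d)$. Then:
\begin{enumerate}
\item[(a)] $\nu$ has variance at most $v$, and
$\log(1+d)\le g_k(d)\le\log(1+d)+1$;
\item[(b)] $|\widehat\nu(\theta)|\le(1+c\,v\|\theta\|^2)^{-1/2}$;
\item[(c)] if $d\ge1$, then $L:=\lfloor(1+d)/2\rfloor\ge d/3$, and
$\nu\le4\,\nu*\omega$ pointwise, where $\omega$ is the uniform distribution on
$\{-L,\dots,L\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\sim\nu$. Given $X\ge j$, the variable $X-j$ has the same geometric weights on
a shorter interval. Hence $\nu(j)\ge p\Pr[X\ge j]$ and
$\Pr[X\ge i+j]\le\Pr[X\ge i]\Pr[X\ge j]$. Summing the second inequality over
$i,j\ge1$ gives $\E X(X-1)\le2d^2$, so $\Var X\le v$. It also gives
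$\Pr[X\ge j]\le(1-p)^j$, so $p\le1/(1+d)$. Thus
$\log(1+d)\le\log(1/p)\le g_k(d)\le g_\infty(d)\le\log(1+d)+1$. This proves~(a).

By Markov's inequality and the monotonicity of $\nu$, we have $p\ge1/(4d+2)$. If
$d\ge1$ and $0\le j\le L$, then $\Pr[X\ge j]\ge1-jp\ge1/2$, and so $\nu(j)\ge p/2$.
Consequently, for $0\le x\le k$, the window $[x-L,x+L]$ contains $L+1$ points $y$
with $\nu(y)\ge\nu(x)/2$. These are the points of $[x-L,x]$ if $x\ge L$, and of
$[0,L]$ otherwise. This proves~(c).

For (b), summation by parts gives $|\widehat\nu(\theta)|\le p/(2\|\theta\|)$, which
suffices when $(1+d)\|\theta\|\ge1$. When $(1+d)\|\theta\|\le1$, we use
\[
1-|\widehat\nu(\theta)|^2\ \ge\ 8\sum_{i,j}\nu(i)\nu(j)\,\|(i-j)\theta\|^2 .
\]
For $d\ge1$, the terms with $i,j\le L$ contribute at least
$c\,p^2L^4\|\theta\|^2$. For $d<1$, the terms with $i,j\le1$ contribute at least
$c\,d\|\theta\|^2$, because $\nu(1)\ge p(1-p)$. In both cases
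$|\widehat\nu(\theta)|^2\le1-cv\|\theta\|^2$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{t:main}}
Let $z=z^*$ and $M=M(z)$. Let $X$ have independent coordinates
$X_e\sim\nu_{k_e,z_e}$. Since $g_k$ has infinite slope at the ends of its domain,
any coordinate of $z$ that lies at an end is constant on~$\cS$. For the other
coordinates, $-\log\Pr[X_e=x_e]=g_{k_e}(z_e)+g_{k_e}'(z_e)(x_e-z_e)$. The optimality
of $z$ gives $\langle\nabla f(z),x-z\rangle\le0$, that is,
$w^x\le e^{f(z)}\Pr[X=x]$ for all $x\in\cS$. Therefore
\[
Z\ \le\ e^{f(z)}\Pr[AX=\al],
\]
and it remains to show that $\Pr[AX=\al]\le C^n/\sqrt{\det M}$.

Let $\lambda_e=v_e\,a_e^TM^{-1}a_e$. Then $0\le\lambda_e\le1$ and
$\sum_e\lambda_e\le n$. Put $s_e=1$ if $\lambda_e>1/2$, and $s_e=1/2$ otherwise. At
most $2n$ edges have $s_e=1$. For those of them with $d_e\ge1$, add to $X_e$ an
independent variable with the law $\omega$ from Lemma~\ref{l:cell}(c). The original
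probability is at most $16^n$ times the new one. Since $\omega$ is a translate of
$\nu_{2L,L}$, Lemma~\ref{l:cell}(b) shows that the characteristic function of each
coordinate is now bounded in absolute value by
\[
\bigl(1+cv_e\|\theta\|^2\bigr)^{-s_e}=\E\,e^{-c\gamma_ev_e\|\theta\|^2},
\]
where $\gamma_e$ is a Gamma variable of shape~$s_e$. (For $s_e=1$ and $d_e<1$, this
holds after decreasing $c$, because $v_e\|\theta\|^2$ is bounded.) With independent
$\gamma_e$, Fourier inversion gives
\[
\Pr[AX=\al]\ \le\ 16^n\ \E\int_{[0,1]^n}
\exp\Bigl(-c\sum_e\gamma_ev_e\|\langle a_e,\theta\rangle\|^2\Bigr)\,d\theta .
\]

Cut $[0,1]^n$ into $8^n$ equal cubes. On each cube, $\langle a_e,\theta\rangle$
ranges over an interval of length at most~$1/4$. On such an interval we have
$\|t\|\ge|t-t_e|$ for some real~$t_e$. Indeed, if the interval contains a point of
$\frac12+\Z$, take $t_e$ to be this point; otherwise take the nearest integer. Also
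$1\le e^{cn-c|\theta-\theta_0|^2}$ on the cube, where $\theta_0$ is its center. So
the integral over the cube is at most $e^{cn}$ times a Gaussian integral over
$\R^n$, and hence at most $C^n/\sqrt{\det M_\gamma}$, where
$M_\gamma=I+\sum_e\gamma_ev_ea_ea_e^T$.

By the Cauchy--Binet formula, $\log\det M_\gamma$ is convex in the variables
$\log\gamma_e$. Its gradient at $\gamma=1$ is $(\lambda_e)$, so
$\det M_\gamma\ge\det M\prod_e\gamma_e^{\lambda_e}$. Finally, $\lambda_e\le s_e$
implies
\[
\E\,\gamma_e^{-\lambda_e/2}=\Gamma(s_e-\lambda_e/2)/\Gamma(s_e)\le e^{C\lambda_e},
\]
and the product of these bounds is at most $e^{Cn}$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{t:main}}
Fix $z\in\cP$. Since $\cS$ is finite and $g_k(z)\to g_\infty(z)$ as $k\to\infty$, we
may assume that $k$ is finite. We construct a random integer vector $0\le X\le k$
such that
\begin{equation}\label{eq:goal}
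\begin{gathered}
AX\equiv\al\ \ (\mathrm{mod}\ 2),\qquad \E AX=\al,\qquad\E\|AX-\al\|_1=O(n),\\
\Phi(X)\ \ge\ f(z)-\tfrac12\log\det M(z)-O(n).
\end{gathered}
\end{equation}
The bound then follows from Proposition~\ref{p:exact}. The idea is to apply
Proposition~\ref{p:near} to almost all edges, and to reserve edges of total mean
$O(n)$ for correcting the parities.

\smallskip
\noindent\emph{Step 1. The reserved edges.}
Define a multigraph $\Gamma$ on $[n]\cup\{*\}$ with edge set~$E$. A column with two
odd entries joins the two corresponding vertices. A column with one odd entry joins
that vertex to~$*$. Every other column is a loop. Let $T$ consist of the vertices
$i$ with $\alpha_i$ odd, together with $*$ if their number is odd. Then
$Ax\equiv\al\pmod2$ if and only if $\{e:x_e\text{ is odd}\}$ is a $T$-join.

Call $e$ \emph{heavy} if $z_e\ge1$, and \emph{light} otherwise. Let $R_0$ be a
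spanning forest of the heavy edges, and let $\Gamma_1$ be obtained from $\Gamma$ by
contracting~$R_0$. All non-loop edges of $\Gamma_1$ are light. Give them the weights
$\pi_e=\min\{z_e,1/2\}$.

We next use a sparse connectivity certificate, in the spirit of~\cite{NI}. Start
with the trivial partition of the vertices of~$\Gamma_1$. As long as the subgraph
induced by some part has a nontrivial cut of weight less than~$1$, split the part
along this cut. Call the final parts \emph{pieces}, and let $R_1$ be the set of
edges between different pieces. There are at most $n$ splits, so $\pi(R_1)\le n$.

Let $R_2$ be a minimal set of edges inside the pieces that has weight at least $1$
across every nontrivial cut of every piece. By minimality, each edge of $R_2$ lies
in a cut of $R_2$ of weight less than~$3/2$. This property is inherited by induced
subgraphs. Removing one such cut at a time shows that $\pi(R_2)\le3n/2$. For
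$R=R_1\cup R_2$ we thus have
\begin{equation}\label{eq:mass}
\sum_{e\in R}z_e\ \le\ 2\pi(R)\ \le\ 5n.
\end{equation}

\smallskip
\noindent\emph{Step 2. The edges outside $R$.}
Give these edges independent values. For $e\notin R_0$, use the law $\nu_{k_e,z_e}$
on $I_e=[0,k_e]$. For $e\in R_0$ we have $k_e\ge2z_e\ge2$, and we use the translate
of $\nu_{k_e-2,\,z_e-1}$ to $I_e=[1,k_e-1]$. By Lemma~\ref{l:cell}(a), the latter
has variance at most $v_e$ and entropy at least $\log z_e\ge g_{k_e}(z_e)-2$. Apply
Proposition~\ref{p:near} to the columns outside~$R$. We obtain $X'$ such that $AX'$
has mean $\sum_{e\notin R}z_ea_e$, lies within $\ell^1$-distance $4n$ of this mean,
and
\begin{equation}\label{eq:bulk}
\Phi(X')\ \ge\ \sum_{e\notin R}\bigl(g_{k_e}(z_e)+z_e\log w_e\bigr)
-\tfrac12\log\det M(z)-O(n).
\end{equation}

\smallskip
\noindent\emph{Step 3. The edges between pieces.}
We record two facts about light edges. First, suppose that $J$ is a random set of
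light edges with marginals $\xi_e\le z_e$, where equality holds whenever $k_e\le1$.
Put $X_e=1$ for $e\in J$. For $e\notin J$, independently put $X_e=2$ with
probability $(z_e-\xi_e)/(2-2\xi_e)$, and $X_e=0$ otherwise. Then $X_e\le k_e$,
$\E X_e=z_e$, and $J$ is the set of odd values. We call this the \emph{lift} of~$J$.
Second,
\begin{equation}\label{eq:light}
g_{k_e}(z_e)\ \le\ g_\infty(z_e)\ \le\ h(\pi_e)+2z_e\,.
\end{equation}
Indeed, $g_\infty(t)-h(t)=(1+t)\log(1+t)+(1-t)\log(1-t)\le2t^2$ for $t\le1/2$, and
$g_\infty(1)=2\log2$.

Contract every piece to a vertex and delete the loops. This gives a graph $\Gamma_2$
with edge set~$R_1$. Let $T_2$ be the image of $T$ modulo~$2$. Since $z\in\cP$,
there is a random $X^0\in\cS$ with mean~$z$. Its odd edges in $R_1$ form a
$T_2$-join, and $\Pr[X^0_e\text{ is odd}]\le z_e$, with equality if $k_e\le1$. Hence
the set
\[
\bigl\{\xi\in\cQ(\Gamma_2,T_2):\ \xi_e\le z_e\text{ for all }e,\ \
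\xi_e=z_e\text{ if }k_e\le1\bigr\}
\]
is nonempty. Choose in it a point $\xi$ that maximizes $\|\xi\|_1$.

We claim that the edges with $\xi_e<z_e<1/4$ form a forest. Otherwise, increase
$\xi$ by a small $\varepsilon$ along a cycle of such edges. Consider a tight
constraint~\eqref{eq:join}. Each edge of the cycle that lies in $B$ contributes more
than $3/4$ to it, so there is at most one such edge. As the cycle crosses
$\delta(S)$ an even number of times, the left side of~\eqref{eq:join} does not
decrease. By (EJ1), the new point is feasible, contradicting the maximality
of~$\xi$.

At most $4n$ edges of $R_1$ have $z_e\ge1/4$. So $\xi_e=\pi_e$ for all but $5n$ edges
of~$R_1$, and each exceptional edge has $g_{k_e}(z_e)\le2\log2$. Let $X_{R_1}$ be the
lift of the join given by Theorem~\ref{t:join} for~$\xi$, chosen independently
of~$X'$. By \eqref{eq:mass} and~\eqref{eq:light},
\begin{equation}\label{eq:R1}
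\Ent(X_{R_1})\ \ge\ \sum_{e\in R_1}g_{k_e}(z_e)-O(n).
\end{equation}

\smallskip
\noindent\emph{Step 4. The edges inside pieces.}
Condition on $X'$ and $X_{R_1}$. Let $T'$ be the symmetric difference of $T$ and the
set of vertices that have odd degree in the odd edges chosen so far. Let $T_1$ be
the image of $T'$ in~$\Gamma_1$, modulo~$2$. By Step~3, $T_1$ has an even number of
vertices in every piece.

The vector $(\pi_e)_{e\in R_2}$ lies in the $T_1$-join polytope of~$R_2$. To see
this, consider a constraint~\eqref{eq:join}. If $S$ splits a piece, then its left
side is at least $\pi(\delta(S)\cap R_2)\ge1$, because $\pi_e\le1/2$. If $S$ is a
union of pieces, then no edge of $R_2$ leaves $S$ and $|S\cap T_1|$ is even, so there
is no constraint.

Note that $\pi_e=z_e$ when $k_e\le1$. Let $X_{R_2}$ be the lift of the join given by
Theorem~\ref{t:join} for~$\pi$. Its conditional mean is always $(z_e)_{e\in R_2}$,
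and
\begin{equation}\label{eq:R2}
\Ent(X_{R_2}\mid X',X_{R_1})\ \ge\ \sum_{e\in R_2}g_{k_e}(z_e)-O(n).
\end{equation}

\smallskip
\noindent\emph{Step 5. The forest.}
Now every tree of $R_0$, including isolated vertices, contains an even number of
vertices with the wrong parity. So there is a subset of $R_0$ whose vertices of odd
degree are exactly these vertices. Add an independent uniform sign $\pm1$ to the
value of each edge in this subset, and call the resulting vector~$X$. By the choice
of $I_e$ in Step~2, we have $0\le X\le k$. By construction, $AX\equiv\al\pmod2$.

The last step does not change the mean. It changes at most $n$ prescribed
coordinates by at most one each, so it lowers the entropy by at most $n\log3$. Thus
$\E AX=Az=\al$, and the bound on $\Phi(X)$ in~\eqref{eq:goal} follows by adding
\eqref{eq:bulk}, \eqref{eq:R1} and~\eqref{eq:R2}. Finally, $\E|X_e-z_e|\le2z_e$ for
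$e\in R$, so~\eqref{eq:mass} gives
\[
\E\|AX-\al\|_1\ \le\ 4n+2n+4\sum_{e\in R}z_e\ \le\ 26n.
\]
This proves~\eqref{eq:goal}, and completes the proof of Theorem~\ref{t:main}. \qed

\subsection{Proof of Corollary~\ref{c:alg}}
Edmonds and Johnson~\cite{EJ70} showed that one can decide whether
$\cS=\varnothing$, and optimize any linear function over $\cP$, in polynomial time;
see~\cite[Ch.~36]{Sch}. The concave function $f$ can be evaluated to any precision
by solving one monotone equation for each cell. By the ellipsoid
method~\cite{GLS}, we can therefore find $z\in\cP$ with $f(z)\ge f(z^*)-\eta$, in
time polynomial in the input size and in $\log(1/\eta)$.

The coordinates on $\cP$ are bounded by a number $B\ge1$ of polynomial bit length.
The derivative $g_k''$ is minus the reciprocal of the variance of the maximum
entropy law, so $g_k''\le-1/(2B^2)$ on $(0,\min\{k,B\})$ by Lemma~\ref{l:cell}(a).
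Hence $|z-z^*|^2\le4B^2\eta$. For a suitable $\eta$ of polynomial bit length, we get
$\|M(z)-M(z^*)\|\le1/2$. Since both matrices dominate~$I$, their determinants agree
up to a factor~$2^n$. Output an approximation of $e^{f(z)}/\sqrt{\det M(z)}$, and
apply Theorem~\ref{t:main}. \qed

\subsection{Proof of Corollary~\ref{c:product}}
By Hadamard's inequality, $\det M\le\prod_iM_{ii}$. Since $d_{ij}\le z_{ij}$ and
$\sum_jz_{ij}=\alpha_i$, we have
$M_{ii}\le1+\alpha_i+\alpha_i^2\le(1+\alpha_i)^2$. If all $k_{ij}\le1$, then
$d_{ij}\le1/2$ and $M_{ii}\le1+\frac32\alpha_i$. \qed

\section{Uniform marginals}\label{sec:uniform}

For well connected regular graphs, both the typical point and the determinant can
be found explicitly. Recall that an \emph{$\alpha$-factor} is a spanning
$\alpha$-regular subgraph.

\begin{theorem}\label{t:uniform}
Let $G$ be a simple $\Delta$-regular $\Delta$-edge-connected graph on $n$ vertices.
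Let $0<\alpha<\Delta$, with $\alpha n$ even, and put $p=\alpha/\Delta$. Then the
number of $\alpha$-factors of $G$ is within a factor $C^n$ of
\[
\left[\binom{\Delta}{\alpha}\,p^{\alpha/2}(1-p)^{(\Delta-\alpha)/2}\right]^n .
\]
\end{theorem}

For bipartite graphs, this expression is the lower bound of Schrijver
type~\cite{Gur15}. The constant $C$ depends on neither $\Delta$ nor~$\alpha$.

\begin{proof}
By Edmonds's theorem~\cite[Ch.~33]{Sch}, the polytope $\cP$ is given by the degree
equations, the bounds $0\le z\le1$, and the inequalities~\eqref{eq:join} for
$\alpha|S|+|B|$ odd. The constant vector $z_e=p$ satisfies them, since every term
is at least $1/\Delta$ and every nontrivial cut has at least $\Delta$ edges. As
$\sum_ez_e$ is constant on $\cP$, this vector is the typical point, and
$H=n\Delta h(p)/2$.

Let $s=\min\{\alpha,\Delta-\alpha\}$. We have $M=I+v(\Delta I+A_G)$, where $A_G$ is
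the adjacency matrix and $s\le v\Delta\le3s/2$. Hadamard's inequality gives
$\det M\le(3s)^n$. Since $\tr A_G^2=n\Delta$, at most $4n/\Delta$ eigenvalues of
$A_G$ are below $-\Delta/2$. The corresponding eigenvalues of $M$ are at least~$1$,
and the others are at least~$s/2$. Hence
$\det M\ge(s/2)^ns^{-4n/\Delta}\ge(cs)^n$.

By Theorem~\ref{t:main}, the number of factors is within $C^n$ of
$\bigl(e^{\Delta h(p)}/s\bigr)^{n/2}$. By Stirling's formula, $\binom\Delta\alpha$
is within a constant factor of $e^{\Delta h(p)}/\sqrt s$, and the result follows.
\end{proof}

\section{Final remarks}\label{sec:finrem}

\subsection{}
Besides symmetric tables, \cite[$\S$11.1]{BLP} asks about high-dimensional tables.
Here no efficiently computable estimate with a finite ratio can hold in general,
unless $\mathsf P=\mathsf{NP}$. Indeed, once columns with three ones are allowed,
deciding whether $Z>0$ includes $3$-dimensional matching. The existence of a
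three-way table with given two-dimensional marginals is also
$\mathsf{NP}$-complete~\cite{IJ}. Thus the condition $\|a_e\|_1\le2$ in
Corollary~\ref{c:alg} cannot be relaxed to $\|a_e\|_1\le3$.

\subsection{}
The ratio in Theorem~\ref{t:main} must be exponential in $n$, as one sees by taking
disjoint copies of a single instance. The same construction shows that a
deterministic polynomial time algorithm with ratio $\exp(n^{1-\varepsilon})$ would
give a deterministic approximation scheme for the permanent, whose existence is
open. For the permanent itself, subexponential ratios were recently
achieved~\cite{KLM}, see also~\cite{DJ}. We do not know whether this is possible for
all generalized matchings. Our constant $C$ is effective but large, and we have not
tried to optimize it.

\subsection{}
Theorem~\ref{t:lc} concerns marginals on a line. Barvinok~\cite{Bar07} asked whether
the number of bipartite tables is log-concave with respect to arbitrary convex
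combinations of marginals, see also~\cite{LM}. We do not answer this question. It
would be interesting to know whether such an inequality holds for symmetric tables
within a parity class.

\end{document}
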